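\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\feas}{\mathcal{I}}

\title{Scale-robust Auctions beyond Matroids\\ and beyond Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We design truthful auctions for a seller who knows neither the distributions of values nor their scale. The main theorem covers every downward-closed feasibility constraint, including single-minded combinatorial auctions. For $n$ agents with independent, non-identical regular values, one sample per agent suffices for an $O(\log\log n)$ approximation to the optimal revenue. No samples are needed if each agent is known to share a distribution with another agent. We then turn to consumer surplus with two i.i.d.\ agents and no regularity assumption. We show that the optimal approximation ratio lies between $1.306$ and $1.323$; the earlier bounds were $1.006$ and $4/3$.
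\end{abstract}

\noindent\textbf{\textit{JEL---}} D44, D82

\section{Introduction}

Spectrum licenses, landing slots and network capacity are sold to buyers who want bundles. Two buyers can then be complements for the seller, since together they may displace a third. Buyers in such markets also differ widely in size, and the seller may have seen only one comparable transaction for each. We ask how much revenue a single auction rule can guarantee under these conditions.

We measure an auction by the worst-case ratio between the optimal revenue and its own, as in the prior-independent framework of \citet{HR08}. \citet{HJL25} interpret this criterion as robustness to scale. They find the best auction for one item and two i.i.d.\ regular buyers, among auctions that never serve the lower bid, and they propose combinatorial auctions as a direction for further work. For general constraints the standard tool is the single-sample mechanism of \citet{DRY15}, which maximizes welfare and uses a sample as a reserve price. It is a constant approximation in two cases: regular distributions with a matroid constraint, and monotone hazard rate distributions with any downward-closed constraint. The remaining case combines heavy tails with complements.

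In that case welfare is a poor guide to revenue. Suppose that the seller must choose between two large groups. In the first, a buyer accepts price $p$ with probability $1/p$ for $1\le p\le H$, so each buyer contributes about $\ln H$ to welfare and $1$ to revenue. In the second, all values equal $\frac12\ln H$. Welfare maximization picks the wrong group. Restricting attention to one scale of prices is no remedy, because the optimal revenue may be spread over $\log n$ scales. Nor does a buyer's own sample help much, since it almost never reaches the point where the tail ends.

Our main result is that an $O(\log\log n)$ approximation is nevertheless possible, with one sample per agent and for every downward-closed constraint (\cref{thm:main}). A random uniform price gives $O(\log n)$, and we know of no published sublogarithmic guarantee.

The proof rests on two observations. The first is that \emph{oscillation certifies revenue}. Let $b(p)$ be $p$ times the expected number of served agents with value at least $p$. For a monotone allocation rule, the total variation of $b$ is at most a constant times the revenue, plus a term that sample pricing recovers. A long heavy tail creates a long flat stretch of $b$. It adds much to welfare and little to the variation.

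The second observation is that \emph{virtual surplus forces oscillation}. Consider the agents that the optimal auction serves at prices near $p$. If they can be served together with many agents whose tails continue past $p$, then the seller can push $b$ up at $p$. If they cannot, then reserving room for them pushes $b$ down just after $p$. Either move earns a constant fraction of their virtual surplus. Our auction makes these moves along a ladder of prices whose rungs are a polylogarithmic factor apart. The gaps between the rungs cause the factor $\log\log n$.

Our second result concerns the other objective studied by \citet{HR08}. When payments take the form of wasted effort, the designer maximizes consumer surplus. For two i.i.d.\ agents we locate the optimal ratio to within $0.017$ (\cref{thm:surplus}). In particular, the known $4/3$-approximation is close to optimal but is not optimal.

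We do not obtain a constant approximation for revenue, and we have no super-constant lower bound. The auction of \cref{thm:main} takes exponential time, and its constants are not optimized.

\subsection{Related Work}

For a single item and i.i.d.\ regular buyers, the guarantee of the second-price auction follows from \citet{BK96}. It was improved by \citet{FILS15}, \citet{AB20}, \citet{HJL25} and \citet{Anu26}. See \citet{Har26} for a survey.

For asymmetric agents, the closest work is that of \citet{DRY15} and \citet{HR09}. The latter analyze VCG with monopoly reserves in the two cases above, and show that it is not a constant approximation for regular distributions under general downward-closed constraints. \citet{DHY15} obtain constant approximations under such constraints when agents' roles are randomly permuted, which is a symmetric setting. The literature on sample complexity obtains nearly optimal revenue for asymmetric agents, with a number of samples per agent that is polynomial in $n$ \citep{CR14,DHP16,CHMY22}.

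Our auction uses random partitions, as in \citet{GHW01}. It makes its choices with the exponential mechanism of \citet{MT07}, which limits the influence of any one bid. The analysis uses two inequalities of Talagrand and a coordinate-by-coordinate comparison of smoothed maxima in the style of Lindeberg.

For consumer surplus with two agents, the $4/3$-approximation is the ratio auction of \citet{HR14}. The lower bound of $1.00623$ is due to \citet{HJ21}. Our upper bound retunes the ratio auction. Our lower bound combines two-point distributions with the exponential distribution, which \citet{HR08} used for prior-free lower bounds.

\section{Model}

There are $n$ agents with linear utilities and independent values $v_i\sim F_i$. The seller may serve any set in a known downward-closed family $\feas$. Without loss of generality every singleton is feasible. For a weight vector $w\ge0$ and a set of agents $\Omega$, write
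\[
f(w)=\max_{S\in\feas}\sum_{i\in S}w_i,\qquad r(\Omega)=f(\one_\Omega).
\]
The function $f$ is nondecreasing, convex and subadditive. If the weights are independent and lie in $[0,p]$, the Efron--Stein inequality gives
\begin{equation}\label{eq:var}
\Var f(w)\le p\,\E f(w).
\end{equation}

\paragraph{Mechanisms}
A \emph{single-sample mechanism} receives the bids and one independent sample $s_i\sim F_i$ for each agent, and serves a random feasible set. We require dominant strategy incentive compatibility (DSIC) and individual rationality for every sample profile. As in \citet{HJL25}, utilities are expectations over the mechanism's coins. By \citet{Mye81}, it suffices that each agent's probability of service is nondecreasing in the agent's own bid; payments then follow from the payment identity. A mechanism is \emph{scale invariant} if its allocation is unchanged when all bids and samples are multiplied by one positive number.

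\paragraph{Revenue Curves}
Let $Q_i(p)=\Pr[v_i\ge p]$, $R_i(p)=pQ_i(p)$ and $R_i^*=\max_pR_i(p)$. A distribution is \emph{regular} if the revenue $P_i(q)$ from the price with quantile $q$ is concave in $q$. We assume finite means. The virtual value $\phi_i\le v_i$ is the slope of $P_i$ at the agent's quantile. We use the following identities of \citet{Mye81}, where $R_i(\infty)=0$:
\begin{equation}\label{eq:myerson}
\OPT=\E f(\phi^+),\qquad
\E\big[\phi_i^+\one\{p\le v_i<p'\}\big]=\max_{[p,p']}R_i-R_i(p').
\end{equation}

\begin{lemma}\label{lem:regular}
For a regular distribution, $R$ is unimodal, and $R(p')\,(1-Q(p))\le R(p)$ whenever $p\le p'$.
\end{lemma}

\begin{proof}
$R(p)$ equals $p$ below the support, $P(Q(p))$ on it, and $0$ above it. This gives unimodality. The inequality is trivial if $Q(p)\in\{0,1\}$. Otherwise put $q=Q(p)\ge q'=Q(p')$. Concavity and $P(1)\ge0$ give $P(q)\ge\frac{1-q}{1-q'}P(q')\ge(1-q)R(p')$.
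\end{proof}

\paragraph{Robust Objectives}
The approximation ratio of a mechanism is the supremum, over all regular $F_1,\dots,F_n$, of $\OPT$ divided by its expected revenue. All constants hidden in $O(\cdot)$ are absolute.

\section{Revenue under Downward-Closed Constraints}

\begin{theorem}\label{thm:main}
For every downward-closed environment with $n\ge3$ agents, there is a scale-invariant, DSIC and individually rational single-sample mechanism with approximation ratio $O(\log\log n)$ for independent regular distributions.
\end{theorem}

\begin{corollary}
Suppose the agents are divided into known classes of size at least two, and agents in a class share an unknown regular distribution. Then the guarantee of \cref{thm:main} can be achieved without samples.
\end{corollary}

\begin{proof}
In each class form as many disjoint ordered pairs as possible, uniformly at random. Run the mechanism on the first agents of the pairs, with the second agents' bids as samples. Each agent participates with probability at least $1/3$. By \eqref{eq:myerson}, the participants' optimal revenue is at least $\OPT/3$ in expectation.
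\end{proof}

We prove the theorem in three steps.
\begin{enumerate}
\item \Cref{sec:reduction} reduces the problem to collecting the virtual surplus near a ladder of well separated prices.
\item \Cref{sec:ladder} defines a mechanism for a given ladder and shows that it is DSIC.
\item \Cref{sec:oscillation} bounds its revenue from below by the oscillation of the served set. \Cref{sec:plans} bounds the oscillation from below by the virtual surplus.
\end{enumerate}

\subsection{Reduction to a Ladder of Prices}\label{sec:reduction}

We use two simple mechanisms. \emph{Sample pricing} offers each agent the price $s_i$ and serves the most profitable feasible set of accepting agents. Concavity gives $\E[s_i\one\{v_i\ge s_i\}]\ge\int_0^1P_i\ge R_i^*/2$, so by convexity of $f$ its revenue is at least $f(R^*)/2$. \emph{Uniform pricing} offers a common price $p$ and serves a largest feasible set of accepting agents.

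Put $L=\lceil\log_2n\rceil$. Sample pricing is a $2n$-approximation, so we may assume that $n$ exceeds any given constant. The next lemma, proved in Appendix~\ref{app:scale}, finds the scale of the market.

\begin{lemma}\label{lem:scale}
Suppose $f(R^*)\le\OPT/100$. Let $I$ be a uniformly random set of agents, $V$ the optimal revenue from $I$ alone, and $\omega$ the maximum welfare of the agents outside $I$. With probability at least $1/8$ we have $V\ge\OPT/4$ and
\begin{equation}\label{eq:scale}
V/16\le\omega\le240LV.
\end{equation}
\end{lemma}

Agents outside $I$ are never served. We condition on $I$ and $\omega$, and ``agent'' now means a member of $I$. Let $K$ be the power of two in $[L^{14},2L^{14})$, and set
\[
W=L^3\omega,\qquad \delta=\omega/L^3.
\]
Here $W$ will bound the revenue available at any one price, and $\delta$ is the error we allow at each rung. For a \emph{shift} $a\in\{0,\dots,2\log_2K-1\}$ and $0\le l\le L+1$, define
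\[
p_l=2^{-a}\omega K^{-2(L+1-l)},\qquad \tau_l=p_l/K,\qquad m_l=\lfloor W/p_l\rfloor.
\]
The \emph{ladder} consists of $p_1,\dots,p_L$. Let $\OPT_a=\E f(\hat\phi)$, where $\hat\phi_i=\phi_i^+$ if $v_i\in\bigcup_{l=1}^L[p_l,2p_l)$ and $\hat\phi_i=0$ otherwise.

\begin{theorem}\label{thm:ladder}
The ladder mechanism of \cref{def:ladder} is DSIC. If \eqref{eq:scale} holds, its revenue $\Rev_a$ for shift $a$ satisfies
\[
\OPT_a=O\big(\Rev_a+f(R^*)+V/L\big).
\]
\end{theorem}

\begin{proof}[Proof of \cref{thm:main}]
Let $\mathcal P$ be the set of prices $2^j\omega$, $j\in\mathbb Z$, that lie in $[2\omega/K^2,64\omega]$. With equal probabilities, run sample pricing on all $n$ agents, uniform pricing on $I$ with a random price from $\mathcal P$, or the ladder mechanism on $I$ with a random shift. The last two serve nobody if $\omega=0$. All monetary parameters scale with the bids and samples, so this mechanism is scale invariant.

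If $f(R^*)>\OPT/100$, sample pricing suffices. Otherwise condition on the event of \cref{lem:scale}, and split $V=\E f(\phi^+)$ by ranges of values. Let $U(p)\le V$ be the revenue of uniform pricing at $p$.

Over all shifts, the intervals $[p_l,2p_l)$ cover $[2\omega K^{-2L-2},2\omega/K^2)$. Lower values contribute at most $2n\omega K^{-2L-2}=o(V)$. For $p\in\mathcal P$, values in $[p,2p)$ contribute at most $2U(p)$. For $p=64\omega\ge4V$, some value reaches $p$ with probability $\rho\le1/4$. Then every $Q_i(p)\le1/4$, and $\sum_iQ_i(p)\le-\ln(1-\rho)\le3\rho/2$. By \eqref{eq:myerson} and \cref{lem:regular}, all values of at least $p$ contribute at most $\frac43\sum_iR_i(p)\le2U(p)$. Hence
\[
V\le o(V)+2\sum_{p\in\mathcal P}U(p)+\sum_a\OPT_a.
\]
Both sums have $O(\log L)$ terms. Apply \cref{thm:ladder} and note that $(\log L)V/L=o(V)$. Taking expectations over $I$ and $\omega$ completes the proof.
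\end{proof}

\subsection{The Ladder Mechanism}\label{sec:ladder}

Each agent independently becomes a \emph{bidder} with probability $1/4$, a \emph{witness} with probability $1/4$, or a \emph{control} with probability $1/2$. Only bidders can be served. For $1\le l\le L$ let
\begin{align*}
X_l&=\{\text{bidders with }v_i\ge p_l\},\\
Z_l&=\{\text{witnesses with }v_i\ge p_l\},\\
N_l&=\{\text{controls with }v_i\ge2p_l\text{ and }s_i<p_l\}.
\end{align*}
The witnesses are a statistical copy of the bidders. The controls represent the part of the demand at $p_l$ that a heavy tail continuing to $2p_l$ would explain.

A \emph{plan} $\pi$ specifies for each rung a direction $\sigma_l\in\{+1,-1\}$ and a height $h_l\in\{0,\delta,\dots,W\}$. At an \emph{up} rung ($\sigma_l=+1$) the mechanism tries to make the served weight at least $h_l$. At a \emph{down} rung it tries to make it at most $h_l$. With $h_0=0$, the planned oscillation is $\Gamma_l=\sum_{j\le l}\sigma_j(h_j-h_{j-1})$.

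For a given plan we define scores $M_l(A)$ by induction on $l$. The score measures how well rungs $1,\dots,l$ can be carried out when room must be kept for the set $A$. Let $M_0(A)=0$ if $A\in\feas$, and $M_0(A)=-\infty$ otherwise. Given $M_{l-1}$, put
\[
G_l(A;\Omega,p)=\max_{B\subseteq\Omega}\big\{p|B|+M_{l-1}(A\cup B)\big\}.
\]
Rung $l$ has a list of \emph{options}. Each option enlarges $A$ to a set $A'$ and has a \emph{penalty} $e\ge0$.
\begin{itemize}
\item At an up rung, an option is a set $S\subseteq X_l$ with $|S|\le m_l$. It has
\[
A'=A\cup S,\qquad e=(h_l-p_l|S|)^+.
\]
\item At a down rung, an option is a pair $(H,P)$ with $H\cup P\in\feas$, where $H$ is any set of at most $m_{l+1}$ agents, $P\subseteq Z_l$ and $|P|\le m_l$. It has
\[
A'=A\cup H\cup P,\qquad e=\big(C_l(H,P)-M_{l-1}(A')-h_l\big)^+,
\]
where, for the absolute constant $\gamma\in(0,1)$ of \cref{lem:overfit},
\[
C_l(H,P)=(1-\gamma)\,G_l(H;Z_l,p_l)+\gamma\,\big(G_l(H;N_l\cup P,p_l)-p_l|P|\big).
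\]
\end{itemize}
A down option serves nobody and only reserves room. The quantity $C_l(H,P)-M_{l-1}(A')$ will bound the heavy-tailed demand that the lower rungs can serve in the remaining room.

The \emph{value} of an option is $M_{l-1}(A')-2e$, which is $-\infty$ if $A'\notin\feas$. Define
\[
M_l(A)=\tau_l\ln\sum_{\text{options}}\exp(\text{value}/\tau_l).
\]
The value of a fixed option is a nondecreasing, $3$-Lipschitz function of $M_{l-1}(A')$. By induction, $M_l$ is nonincreasing in $A$ and is finite exactly on $\feas$. It depends only on the first $l$ entries of the plan.

\begin{definition}[Ladder Mechanism]\label{def:ladder}
Assign the roles and proceed as follows.
\begin{enumerate}
\item Draw a plan with probability proportional to $\exp\big((\Gamma_L+M_L(\emptyset))/\tau_{L+1}\big)$.
\item Start with $A=\emptyset$. For $l=L,\dots,1$, draw an option of rung $l$ with probability proportional to $\exp(\text{value}/\tau_l)$, and replace $A$ by $A'$. Call the final set $T$.
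\item A bidder is \emph{selected} if it belongs to a set $S$ drawn at an up rung. A selected bidder whose bid reaches exactly $j$ rungs is served with probability $e^{-\eta(L-j)}$, where $\eta=40/K$.
\end{enumerate}
\end{definition}

The served set lies in $T\in\feas$, so it is feasible. A bid can affect the penalties at higher rungs in either direction. The next lemma shows that this effect is small, and Step 3 compensates for it.

\begin{lemma}\label{lem:sensitivity}
Fix a plan. For each $l$, delete from $X_l$, $Z_l$ and $N_l$ a set $\Delta_l$ with $r(\Delta_l)\le\rho_l$. Let $d_l$ be the largest resulting change of $M_l$ on $\feas$. Then $d_l\le5d_{l-1}+3p_l\rho_l$. If $\Delta_l=\emptyset$, each finite option value at rung $l$ changes by at most $5d_{l-1}$.
\end{lemma}

\begin{proof}
Take an option of finite value and remove $\Delta_l$ from its set $S$ or $P$. This removes at most $\rho_l$ agents and can only shrink $A'$. At a down rung, the new $C_l$ differs from the old one by at most $d_{l-1}+p_l\rho_l$. So at either kind of rung the new value is at least the old value minus $5d_{l-1}+2p_l\rho_l$. At most $(n+1)^{\rho_l}$ options have the same image, and $\tau_l\ln(n+1)\le p_l$. This bounds the decrease of $M_l$. Conversely, every new option is also an old option, and its two values differ by at most $5d_{l-1}+2p_l\rho_l$.
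\end{proof}

\begin{lemma}\label{lem:monotone}
Fix the roles, the samples, a plan $\pi$, and all bids except that of bidder $i$. The probability that $\pi$ is drawn and $i$ is served has the form $\sum_{k=1}^L\alpha_k\one\{v_i\ge p_k\}$ with all $\alpha_k\ge0$.
\end{lemma}

\begin{proof}
Let $y_j$ be the probability that $\pi$ is drawn and $i$ is selected when its bid reaches exactly $j$ rungs. Then $y_0=0$, and it suffices to show $y_j\ge e^{-\eta}y_{j-1}$.

Passing from $j-1$ to $j$ adds $i$ to $X_j$ and changes no other set. By \cref{lem:sensitivity}, $d_l\le3\cdot5^{l-j}p_j$ for $l\ge j$ and for every plan. Hence the log-probability of any choice of the plan and of the options above rung $j$ changes by at most
\[
\sum_{l=j+1}^{L+1}\frac{10\,d_{l-1}}{\tau_l}\le\frac{30}{K}\sum_{k\ge0}\Big(\frac5{K^2}\Big)^k\le\eta.
\]
Condition on these choices. At rung $j$ the old options keep their values, and every new option selects $i$. After any old option, the lower rungs behave as before. So the conditional probability of selecting $i$ does not decrease.
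\end{proof}

Summing over plans shows that the allocation rule is monotone, so the mechanism is DSIC.

\subsection{Oscillation Certifies Revenue}\label{sec:oscillation}

We need two families of random sets that occur only in the analysis. Put
\[
\mu_i(p)=R_i(2p)\,(1-Q_i(p)),
\]
so that $\mu_i(p)\le R_i(p)$ by \cref{lem:regular}. Using independent coins, define:
\begin{itemize}
\item $Y_l$ contains each bidder with $v_i\ge\tau_l$ with probability $\theta_{il}=\min\{1,\mu_i(p_l)/R_i(\tau_l)\}$;
\item $D_l$ contains each member of $Z_l$ with probability $1-\mu_i(p_l)/R_i(p_l)$.
\end{itemize}
Thus $Y_l$ represents the continuing tail at the lower price $\tau_l$, and $D_l$ represents the demand at $p_l$ that this tail does not explain. Note that
\begin{equation}\label{eq:match}
\Pr[i\in Z_l\setminus D_l]=\frac{\mu_i(p_l)}{4p_l}=\Pr[i\in N_l].
\end{equation}
Define the \emph{served weight} $b_l$ as $p_l$ times the number of served members of $X_l$ at an up rung, and as $\tau_l$ times the number of served members of $Y_l$ at a down rung. With $b_0=0$ and $\sigma_{L+1}=0$, the \emph{oscillation} is
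\[
\Lambda=\sum_{l=1}^L\sigma_l(b_l-b_{l-1})=\sum_{l=1}^Lc_lb_l,\qquad c_l=\sigma_l-\sigma_{l+1}.
\]
Here $0\le c_l\le2$ at up rungs and $-2\le c_l\le0$ at down rungs. Likewise $\Gamma_L=\sum_lc_lh_l$.

\begin{lemma}\label{lem:oscillation}
$\E\Lambda\le3\Rev_a+18f(R^*)$.
\end{lemma}

\begin{proof}
By \cref{lem:monotone} and linearity, we may fix a plan and one bidder who is served exactly when $v\ge p_k$. Drop the subscript $i$ and put $q=Q(p_k)$. The bidder's expected payment is $R(p_k)$. Let $\beta_l$ be its expected contribution to $b_l$. We claim that
\begin{equation}\label{eq:onebidder}
\sum_lc_l\beta_l\le3R(p_k)+18R^*q.
\end{equation}
This suffices, because the terms $R^*q$ add up to the expected sum of $R_i^*$ over the served set, which is at most $f(R^*)$.

Set $z_l=R(p_l)$ at up rungs $l\ge k$. Set $z_l=\min\{R(\tau_l),R(2p_l)\}$ at down rungs $l>k$. Set $z_l=0$ otherwise. After its initial zeros, this sequence lists values of $R$ at increasing prices of at least $p_k$. By \cref{lem:regular} it is unimodal and bounded by $R(p_k)+R^*q$. Therefore
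\[
\sum_lc_lz_l\le\sum_l|z_l-z_{l-1}|\le2R(p_k)+2R^*q.
\]
At up rungs, $\beta_l=z_l$ for $l\ge k$ and $\beta_l=p_lq$ for $l<k$. The latter terms sum to at most $R(p_k)/2$. At down rungs, $\beta_l\ge z_l$ for $l\le k$. For $l>k$ we have $\beta_l=\min\{R(\tau_l),\mu(p_l)\}$, and so
\[
z_l-\beta_l\le R(2p_l)Q(p_l)\le2p_lQ(p_l)^2\le2\min\{p_lq^2,\;(R^*)^2/p_l\}.
\]
These bounds decay geometrically on both sides of $p_l=R^*/q$ and sum to at most $8R^*q$. Since $|c_l|\le2$, we obtain \eqref{eq:onebidder}.
\end{proof}

\subsection{Virtual Surplus Forces Oscillation}\label{sec:plans}

We first express the benchmark through the sets $D_l$. Let
\[
\Theta=\max_{S\in\feas}\sum_{l=1}^Lp_l|S\cap D_l|.
\]

\begin{lemma}\label{lem:benchmark}
$\OPT_a\le16\,\E\Theta$.
\end{lemma}

\begin{proof}
Fix an agent and a price $p$, and put $J=\E[\phi^+\one\{p\le v<2p\}]$. We claim $J\le4(R(p)-\mu(p))$. By \eqref{eq:myerson} and \cref{lem:regular}, $R(p)-\mu(p)\ge(1-Q(p))J$, which settles the case $Q(p)\le3/4$. If $Q(p)>3/4$, then $\mu(p)\le R(p)/2$ and $J\le2R(p)$, and the claim again holds.

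For $p=p_l$ the claim reads $J\le16p_l\Pr[i\in D_l]$. Put $w_i=\sum_lp_l\one\{i\in D_l\}$. Since $\hat\phi_i\le2p_l$ when $v_i\in[p_l,2p_l)$, every $t\ge0$ satisfies
\[
\E(\hat\phi_i-t)^+\le\sum_l16p_l\Pr[i\in D_l]\Big(1-\frac t{2p_l}\Big)^+
\le\sum_l\Pr[i\in D_l](16p_l-t)^+\le\E(16w_i-t)^+.
\]
So $16w_i$ dominates $\hat\phi_i$ in the increasing convex order. Replacing the independent coordinates one at a time gives $\E f(\hat\phi)\le16\,\E f(w)=16\,\E\Theta$.
\end{proof}

Call the values, samples, roles and analysis coins the \emph{data}. The next lemma collects the statistical facts that we need. It is proved in Appendix~\ref{app:concentration}.

\begin{lemma}\label{lem:good}
Assume \eqref{eq:scale}. With probability $1-O(L^{-5})$ the data are \emph{good} in the following sense. First,
\begin{equation}\label{eq:bounded}
p\cdot r(\{i:v_i\ge p\})\le W\qquad\text{for all }p\in\{\tau_l,p_l:1\le l\le L\}.
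\end{equation}
Second, the following hold for every plan, every rung $l$, and every $H\in\feas$ with $|H|\le m_{l+1}$.
\begin{enumerate}
\item[(a)] $G_l(H;X_l,p_l)\ge G_l(H;Z_l,p_l)-O(\delta)$.
\item[(b)] For every $P\subseteq D_l$ with $H\cup P\in\feas$ there is $P'\subseteq D_l$ of the same size with
\begin{align*}
M_{l-1}(H\cup P')&\ge M_{l-1}(H\cup P)-O(\delta),\\
G_l(H;N_l\cup P',p_l)&\le G_l(H;Z_l,p_l)+O(\delta).
\end{align*}
\item[(c)] Every down option $(H,P)$ satisfies $G_l(H\cup P;Y_l,\tau_l)\le C_l(H,P)+O(\delta)$.
\end{enumerate}
\end{lemma}

Part (c) is the delicate one. There are too many sets $P$ for a union bound over the controls, and some $P$ may conflict with the realized controls by chance. The proof shows that when this can happen, $G_l(H;Z_l,p_l)$ is correspondingly large. That is why $C_l$ mixes the two terms.

\paragraph{Existence of a good plan}
We now make the choice between pushing up and pushing down.

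\begin{lemma}\label{lem:plan}
For good data, some plan has $\Gamma_L+M_L(\emptyset)\ge\frac\gamma2\Theta-O(L\delta)$.
\end{lemma}

\begin{proof}
Let $S^*$ attain $\Theta$. Put $P_l=S^*\cap D_l$ and $H_l=\bigcup_{j>l}P_j$. By \eqref{eq:bounded}, $|P_l|\le m_l$ and $|H_l|\le m_{l+1}$. We choose the plan one rung at a time and track $\Psi_l=\Gamma_l+M_l(H_l)$. Since $\Psi_0=0$ and $H_L=\emptyset$, it suffices to achieve
\begin{equation}\label{eq:step}
\Psi_l-\Psi_{l-1}\ge\gamma t/2-O(\delta),\qquad\text{where }t=p_l|P_l|.
\end{equation}

Take $P'$ from \cref{lem:good}(b) for $H_l$ and $P_l$, and put
\[
u=C_l(H_l,P')-M_{l-1}(H_l\cup P').
\]
Both terms in the average defining $C_l$ are at least $M_{l-1}(H_l\cup P')$, so $u\ge0$. By (b), $C_l(H_l,P')\le G_l(H_l;Z_l,p_l)-\gamma t+O(\delta)$. Combining this with (a) and the first inequality of (b) gives
\begin{equation}\label{eq:dichotomy}
G_l(H_l;X_l,p_l)\ge M_{l-1}(H_{l-1})+u+\gamma t-O(\delta).
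\end{equation}

If $u\ge h_{l-1}-\gamma t/2$, make $l$ an up rung. Let $S$ attain $G_l(H_l;X_l,p_l)$, and let $h_l$ be $p_l|S|\le W$ rounded down to a multiple of $\delta$. The option $S$ has no penalty, so $h_l+M_l(H_l)\ge G_l(H_l;X_l,p_l)-\delta$. Now \eqref{eq:dichotomy} gives \eqref{eq:step}.

If $u<h_{l-1}-\gamma t/2$, make $l$ a down rung, and let $h_l$ be $u$ rounded up to a multiple of $\delta$. The option $(H_l,P')$ has no penalty, so $M_l(H_l)\ge M_{l-1}(H_{l-1})-O(\delta)$. Also $h_{l-1}-h_l\ge\gamma t/2-\delta$. This again gives \eqref{eq:step}.
\end{proof}

\paragraph{Execution of the plan}
To control the down rungs, we show that the mechanism rarely includes a set whose reservation would have been costly.

\begin{lemma}\label{lem:gibbs}
Fix the data and a plan. If rungs $l,\dots,1$ are run starting from $A\in\feas$, then every set $B$ satisfies
\[
\Pr[B\subseteq T]\le\exp\big((M_l(A\cup B)-M_l(A))/\tau_l\big).
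\]
\end{lemma}

\begin{proof}
For $l=0$ we have $T=A$ and the claim is clear. For an option of finite value at rung $l$, put $\Delta=M_{l-1}(A')-M_{l-1}(A'\cup B)\ge0$. Given this option, induction bounds the probability by $e^{-\Delta/\tau_{l-1}}\le e^{-3\Delta/\tau_l}$. Replacing $A$ by $A\cup B$ lowers the option's value by at most $3\Delta$. Averaging over options gives the claim.
\end{proof}

\begin{lemma}\label{lem:execute}
For good data, $\E[\Lambda\mid\text{data}]\ge\max_\pi\{\Gamma_L+M_L(\emptyset)\}-O(L\delta)$.
\end{lemma}

\begin{proof}
All expectations are conditional on the data. Let $e_l$ be the penalty of the option drawn at rung $l$. The score $M_l(A)$ equals the expected value of the drawn option plus $\tau_l$ times the entropy of the draw. There are at most $e^{2Lm_l}$ options, so the entropy term is at most $2LW/K\le\delta$. There are at most $e^{L^2}$ plans, and $\tau_{L+1}L^2\le\delta$. Summing over the draws,
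\begin{equation}\label{eq:entropy}
\max_\pi\{\Gamma_L+M_L(\emptyset)\}\le\E\Big[\Gamma_L-2\sum_le_l\Big]+(L+1)\delta.
\end{equation}

Now condition also on the plan and on the options drawn at rungs $L,\dots,l$. At an up rung with option $S$,
\[
\E b_l\ge(1-\eta L)\,p_l|S|\ge h_l-e_l-\delta.
\]
At a down rung with option $(H,P)$, let $A'$ be the resulting set. There are at most $e^{LW/\tau_l}$ sets of size at most $W/\tau_l$, and $\delta/\tau_{l-1}\ge2LW/\tau_l$. By \cref{lem:gibbs}, except with probability $e^{-L}$, every such set $B\subseteq T$ has $M_{l-1}(A'\cup B)\ge M_{l-1}(A')-\delta$. By \eqref{eq:bounded} this applies to $B=T\cap Y_l$, and it gives
\[
b_l\le\tau_l|B|\le G_l(A';Y_l,\tau_l)-M_{l-1}(A')+\delta.
\]
Since $A'\supseteq H\cup P$, \cref{lem:good}(c) bounds the right side by $h_l+e_l+O(\delta)$. The exceptional event adds at most $We^{-L}\le\delta$ to $\E b_l$.

By the signs of the $c_l$, we conclude that $\E\Lambda\ge\E[\Gamma_L-2\sum_le_l]-O(L\delta)$. Apply \eqref{eq:entropy}.
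\end{proof}

\begin{proof}[Proof of \cref{thm:ladder}]
By \cref{lem:plan,lem:execute}, $\E[\Lambda\mid\text{data}]\ge\frac\gamma2\Theta-O(L\delta)$ for good data. For all data, $|\Lambda|$ and $\Theta$ are at most twice the sum of the $2L$ variables in \eqref{eq:bounded}. Each of these is the revenue of a uniform price $p\le V$. It has mean at most $V$, and by \eqref{eq:var} second moment at most $2V^2$. By Cauchy--Schwarz, data that are not good contribute $O(LV\cdot L^{-5/2})$ to $\E|\Lambda|$ and to $\E\Theta$. Since $L\delta=O(V/L)$,
\[
\E\Lambda\ge\tfrac\gamma2\,\E\Theta-O(V/L).
\]
\Cref{lem:oscillation,lem:benchmark} complete the proof.
\end{proof}

\section{Consumer Surplus with Two Agents}

In this section there is one item, there are two agents with i.i.d.\ values, and there are no samples. The distribution may be any one with a finite mean and a positive density on an interval. Mechanisms are DSIC and individually rational, with nonnegative payments. The objective is \emph{consumer surplus}, the expected sum of the agents' utilities.

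A \emph{priority auction} has cut points $0=c_0<c_1<\dots<c_k=\infty$. It serves the agent whose value lies in the higher class $[c_{j-1},c_j)$ and breaks ties uniformly. \citet{HR08} show that consumer surplus is maximized by serving the highest ironed virtual value for utility, with uniform tie-breaking. Rounding that value to finitely many levels shows that the optimum is the supremum over priority auctions. If $v\ge w$ and $w$ lies in class $j$, the total utility in a priority auction is
\begin{equation}\label{eq:priority}
\frac{v+w}2-c_{j-1}\ \text{ if $v$ lies in class $j$},\qquad v-\frac{c_{j-1}+c_j}2\ \text{ otherwise.}
\end{equation}

\begin{theorem}\label{thm:surplus}
The optimal approximation ratio for consumer surplus with two i.i.d.\ agents lies between $1.306$ and $1.323$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} With probability $3298/6769$, give the item to a random agent for free. Otherwise pick a random agent, who wins if its bid is at least $39/89$ times the other bid; if it does not, the other agent wins. The winner pays its threshold bid. Put $\beta=5120/6769$, so that $1/\beta<1.323$. A direct calculation shows that for $v\ge w$ the total utility is
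\[
\beta\cdot\max\Big\{v-\tfrac35w,\ \tfrac{41}{40}\cdot\tfrac{v+w}2\Big\}.
\]
Fix a priority auction whose classes have positive probabilities $a_j$ and conditional means $\bar v_j$, and put $q_j=\sum_{i\ge j}a_i$. Use the second term of the maximum within a class and the first term across classes. By \eqref{eq:priority} and $c_j\ge\bar v_j$, our surplus divided by $\beta$ exceeds that of the priority auction by at least
\begin{multline*}
\sum_ja_j^2\Big(\frac{\bar v_j}{40}+c_{j-1}\Big)+\sum_{j<k}a_jq_{j+1}\Big(c_{j-1}+c_j-\frac65\bar v_j\Big)\\
\ge\sum_j\bar v_j\Big(\frac{a_j^2}{40}-\frac{a_jq_{j+1}}5+a_{j+1}q_{j+1}\Big).
\end{multline*}
The means are nonnegative and increasing, so it suffices that every tail sum of the last bracket is nonnegative. Since $\sum_{j>i}a_jq_j\ge q_{i+1}^2/2$, the sum over $j\ge i$ is at least
\[
\frac{a_i^2}{40}-\frac{a_iq_{i+1}}5+\frac25q_{i+1}^2=\frac{(a_i-4q_{i+1})^2}{40}\ge0.
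\]

\emph{Lower bound.} Suppose a mechanism guarantees a fraction $\beta$ of the optimum. Its averages over permutations and rescalings do too. The proof of Theorem~1 in \citet{HJL25} shows that a sequence of these averages has allocation rules converging pointwise to an anonymous, scale-invariant, monotone rule. An agent's utility is the integral of its allocation up to its value, so by dominated convergence the limit keeps the guarantee.

In the limit the total utility is $U(v,w)=wG(v/w)+vG(w/v)$ for a convex function $G$. Hence $U$ is convex, symmetric and continuous for positive values. By continuity the guarantee extends to one-point and two-point distributions. Put $u(t)=U(1,t)$ and $s=u(1)-\beta$. The point mass gives $s\ge0$. Convexity and symmetry give
\begin{equation}\label{eq:line}
u(t)\ge(\beta+s)\,\frac{1+t}2.
\end{equation}
Next, let values be $1$ or $t<1$ with odds $o:1$, and compare with a single cut point just above $t$. By \eqref{eq:priority},
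\[
(o^2+t)\,u(1)+2o\,u(t)\ge\beta\big[o^2(1-t)+o(2-t)+t\big],
\]
that is,
\begin{equation}\label{eq:twopoint}
u(t)\ge\beta\Big(1-\frac{1+o}2\,t\Big)-\frac s2\Big(o+\frac to\Big).
\end{equation}
Finally, for standard exponential values an agent's expected utility equals its probability of service. So $1\ge\E U=4\int_0^1u(t)(1+t)^{-3}dt$. Use \eqref{eq:twopoint} with $o=0.21$ for $t\le3/8$, and \eqref{eq:line} for $t>3/8$. We have
\[
\int_0^{3/8}\!\frac{dt}{(1+t)^3}=\frac{57}{242},\qquad
\int_0^{3/8}\!\frac{t\,dt}{(1+t)^3}=\frac9{242},\qquad
\int_{3/8}^1\frac{dt}{2(1+t)^2}=\frac{27.5}{242}.
\]
Therefore
\[
\frac{242}4\ge\beta\,(57-0.605\cdot9+27.5)+s\Big(27.5-\frac{0.21\cdot57+9/0.21}2\Big).
\]
The coefficient of $s$ is positive, so $1/\beta\ge79.055/60.5>1.306$.
\end{proof}

\section{Conclusions}

One sample per agent is enough to come within a factor $O(\log\log n)$ of the optimal revenue under any downward-closed constraint. The seller never has to learn where an individual tail ends. It suffices to steer the aggregate profile of the served values, because a truthful auction can make this profile oscillate only by collecting revenue.

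The main open question is whether a constant approximation is possible. Our auction loses only a constant on each ladder. The rungs are far apart so that choices at one rung cannot overfit the data at lower rungs, and so that lower bids barely influence higher choices. A constant ratio by this route would need both properties for adjacent prices. It would also be valuable to obtain our guarantee in polynomial time from a welfare oracle, and to close the remaining gap for consumer surplus.

\appendix

\section{Proof of the Scale Lemma}\label{app:scale}

\begin{proof}[Proof of \cref{lem:scale}]
Let $\kappa_i$ be agent $i$'s expected virtual surplus in the optimal auction. Then $0\le\kappa_i\le R_i^*\le\OPT/100$ and $\sum_i\kappa_i=\OPT$. The optimal revenue from any set of agents is at least the sum of their $\kappa_i$. The sum over $I$ has variance at most $\OPT^2/400$. By Chebyshev's inequality, with probability at least $0.96$ both $I$ and its complement have optimal revenue at least $\OPT/4$. Fix such a partition, and consider only the agents outside $I$.

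Put $p=\OPT/16$. If $\sum_iQ_i(p)\ge1/2$, then $\omega\ge p$ with probability at least $1-e^{-1/2}>1/4$. Otherwise \eqref{eq:myerson} and \cref{lem:regular} give $\sum_i\E[\phi_i^+\one\{v_i\ge p\}]\le2\sum_iR_i(p)\le p$. The welfare with values capped at $p$ then has mean $m\ge3p$. By \eqref{eq:var} it is below $m/3$ with probability at most $9p/(4m)\le3/4$. In both cases $\Pr[\omega\ge\OPT/16]\ge1/4$.

No uniform price earns more than $\OPT$, so some value reaches $20\OPT$ with probability at most $1/20$. When none does,
\[
\omega\le\OPT+\sum_p2p\cdot r(\{i:v_i\ge p\}),
\]
where $p$ runs over the at most $L+5$ prices $2^j\OPT/n\le20\OPT$ with $j\ge0$. The right side has mean at most $3L\OPT$. So it exceeds $60L\OPT$ with probability at most $1/20$.

Thus $\OPT/16\le\omega\le60L\OPT$ and $\OPT/4\le V\le\OPT$ hold together with probability at least $0.96\,(1/4-1/10)>1/8$.
\end{proof}

\section{Proof of the Concentration Lemma}\label{app:concentration}

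We use two results of Talagrand. In both, $c_0>0$ is an absolute constant.
\begin{itemize}
\item \emph{Convex concentration} \citep{Tal96}. If $g$ is convex and $\lambda$-Lipschitz in the Euclidean norm, and $\zeta$ has independent coordinates in $[0,1]$, then
\[
\Pr\big[|g(\zeta)-\E g(\zeta)|\ge s\big]\le c_0^{-1}e^{-c_0s^2/\lambda^2}.
\]
\item \emph{Sudakov minoration for signs} \citep{Tal93}. If $m$ vectors $z\in[-1,1]^n$ are at pairwise Euclidean distance at least $d$, and the $\varepsilon_i$ are independent uniform signs, then
\[
\E\max_z\sum_i\varepsilon_iz_i\ge c_0\min\{d\sqrt{\ln m},\,d^2\}.
\]
\end{itemize}

Fix a rung $l$, and write $p=p_l$, $\tau=\tau_l$ and $\nu=W/p_{l+1}\ge L^3$. Call an event \emph{negligible} if its probability is $e^{-\Omega(L^2\nu)}$. Consider a maximum of affine functions of independent indicators, each with at most $W/\tau$ nonzero coefficients of size at most $p$. We have
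\begin{equation}\label{eq:exponent}
\frac{\delta^2}{p^2\,W/\tau}=L^{-12}K\nu\ge L^2\nu.
\end{equation}
So such a maximum is within $\delta$ of its mean, except on a negligible event. We also have $\delta/p\ge L^2\nu$.

\subsection{Reserved Sets Do Not Overfit}

\begin{lemma}\label{lem:mirror}
Let $\zeta_i\in[-1,1]$ be independent with mean zero. For any family of $m$ sets $S$,
\[
\E\max_S\Big(-\sum_{i\in S}\zeta_i\Big)\le2\,\E\max_S\sum_{i\in S}\zeta_i+\ln m.
\]
\end{lemma}

\begin{proof}
The function $z\mapsto\ln\sum_S\exp(\sum_{i\in S}z_i)$ lies between the maximum and the maximum plus $\ln m$. As a function $\psi$ of one coordinate it satisfies $|\psi'''|\le\psi''$. Hence
\[
\psi''(0)\big(e^{-|s|}-1+|s|\big)\le\psi(s)-\psi(0)-s\psi'(0)\le\psi''(0)\big(e^{|s|}-1-|s|\big).
\]
For $|s|\le1$ we have $e^{|s|}-1-|s|\le s^2\le e^{-2|s|}-1+2|s|$. Therefore $\E\psi(-\zeta_i)\le\E\psi(2\zeta_i)$. Replace $-\zeta_i$ by $2\zeta_i$ one coordinate at a time.
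\end{proof}

\begin{lemma}\label{lem:overfit}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $\mathcal G$ be a downward-closed family of sets of size at most $W/\tau$, and let $u:\mathcal G\to\mathbb R$ be nonincreasing. Let $Y$ be a fixed set. Let $Z$ and $N$ be disjoint random sets, independent across elements, such that each element of $Y$ lies in each of them with probability $1/K$. Put
\[
G(\Omega)=\max_{S\in\mathcal G}\{p|S\cap\Omega|+u(S)\},\qquad\Phi(S)=\tau|S\cap Y|+u(S).
\]
Except on a negligible event, all $S\in\mathcal G$ and all $P\subseteq S\cap Z$ satisfy
\[
\Phi(S)\le(1-\gamma)\,G(Z)+\gamma\,\big(G(N\cup P)-p|P|\big)+2\delta.
\]
\end{lemma}

\begin{proof}
Put $g=\E G(Z)$. By \eqref{eq:exponent}, $|G(Z)-g|\le\delta$ except on a negligible event. For $\Omega\in\{Z,N\}$ define the centered variables
\[
\xi_S(\Omega)=p|S\cap Y\cap\Omega|-\tau|S\cap Y|.
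\]
Then $G(Z)\ge\Phi(S)+\xi_S(Z)$, and so $\Phi(S)\le g$. For a positive multiple $t$ of $\delta$, let $\mathcal B_t=\{S\in\mathcal G:\Phi(S)\ge g-t\}$. We will show that, except on a negligible event,
\begin{equation}\label{eq:claim}
G(N\cup P)-p|P|\ge g-t/\gamma\qquad\text{for all }S\in\mathcal B_t\text{ and }P\subseteq S\cap Z.
\end{equation}
This is trivial for $t\ge2KW$, because the left side is at least $u(\emptyset)-KW$ and $g\le u(\emptyset)+KW$. So a union bound over at most $2KL^6$ values covers all $t$. The lemma then follows by taking the least $t$ with $S\in\mathcal B_t$, which satisfies $t\le g-\Phi(S)+\delta$. Fix $t$ with $\mathcal B_t$ nonempty, and note that $t\ge p$.

\paragraph{Step 1: $\mathcal B_t$ has a small net.}
We have $\E\max_{S\in\mathcal B_t}\xi_S(Z)\le t$. By \cref{lem:mirror}, any $m$ members of $\mathcal B_t$ satisfy
\begin{equation}\label{eq:lower}
\E\max_S\big(-\xi_S(\Omega)\big)\le2t+p\ln m\qquad\text{for }\Omega\in\{Z,N\}.
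\end{equation}
Define the distance between $S$ and $S'$ as $\tau|(S\triangle S')\cap Y|$, and fix $D>\max\{20,100/c_0^2\}$. Suppose that $m=\lceil e^{t/p}\rceil\le e^{2t/p}$ members of $\mathcal B_t$ are at pairwise distance more than $Dt$.

For each pair, the size of $(S\triangle S')\cap Y\cap(Z\cup N)$ has mean more than $2Dt/p$. By the Chernoff bound it is below $Dt/p$ with probability at most $e^{-Dt/(4p)}$. So with probability at least $1/2$ it is at least $Dt/p$ for all pairs. Given $Y\cap(Z\cup N)$, its elements are divided between $Z$ and $N$ by fair coins. Sudakov minoration gives
\[
\E\max_S\big(\xi_S(Z)-\xi_S(N)\big)\ge c_0\sqrt D\,t/2>5t.
\]
But the left side is at most $t+4t$ by \eqref{eq:lower}, a contradiction.

Hence there is a family $\mathcal C\subseteq\mathcal B_t$ of size at most $e^{t/p}$ such that every member of $\mathcal B_t$ is within distance $Dt$ of some $C\in\mathcal C$. By \eqref{eq:lower} and \eqref{eq:exponent}, except on a negligible event,
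\begin{equation}\label{eq:centers}
\xi_C(Z)\ge-4t\quad\text{and}\quad\xi_C(N)\ge-4t\qquad\text{for all }C\in\mathcal C.
\end{equation}

\paragraph{Step 2: Few members of $Z$ can be added to a net point.}
For $C\in\mathcal C$, let $S_C$ maximize $|(S\cap Z)\setminus(C\cap Y)|$ over the $S\in\mathcal B_t$ within distance $Dt$ of $C$. Break ties by a fixed order, and call the maximum $k_C$. The set $S_C$ depends only on $Z\setminus(C\cap Y)$, so it is independent of $Z\cap C\cap Y$. Given $S_C$, the count $|(C\setminus S_C)\cap Y\cap Z|$ is binomial with mean at most $Dt/p$. It exceeds $(2D+2)t/p$ with probability at most $e^{-2t/p}$. The event that this happens for some $C$ is negligible.

Outside the negligible events, \eqref{eq:centers} gives
\begin{align*}
g+\delta&\ge p|S_C\cap Z|+u(S_C)\\
&\ge pk_C+\tau|C\cap Y|-4t-(2D+2)t+u(S_C)\\
&\ge pk_C+\Phi(S_C)-(3D+6)t.
\end{align*}
Since $\Phi(S_C)\ge g-t$ and $\delta\le t$, we get $pk_C\le(3D+8)t$.

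\paragraph{Step 3: The net point is almost compatible with $P$.}
Let $S\in\mathcal B_t$ and $P\subseteq S\cap Z$. Choose $C\in\mathcal C$ within distance $Dt$ of $S$. Then $|P\setminus C|\le k_C$. Because $N$ and $P$ are disjoint,
\[
G(N\cup P)-p|P|\ge p|C\cap N|+u(C)-p|P\setminus C|\ge\Phi(C)-4t-(3D+8)t.
\]
This proves \eqref{eq:claim} with $\gamma=1/(3D+13)$.
\end{proof}

\subsection{Proof of \cref{lem:good}}

Each variable in \eqref{eq:bounded} has second moment at most $2V^2$ by \eqref{eq:var}, and $W\ge L^3V/16$. So \eqref{eq:bounded} fails with probability $O(L^{-5})$.

Fix a rung $l$, and let $U=\{i:v_i\ge\tau\}$. Condition on $U$ and on all data of the agents outside $U$. We may assume $r(U)\le W/\tau$. The data of the agents in $U$ remain independent, and $X_l,Z_l,N_l,D_l,Y_l\subseteq U$.

For each plan, let $\tilde M$ be the score $M_{l-1}$ computed after deleting $U$ from all $X_j$, $Z_j$ and $N_j$ with $j<l$. It is fixed by the conditioning. By \cref{lem:sensitivity}, on $\feas$ we have
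\[
|\tilde M-M_{l-1}|\le6p_{l-1}W/\tau=6W/K\le\delta.
\]
It therefore suffices to prove (a)--(c) with $\tilde M$ in place of $M_{l-1}$. Write $\tilde G$ for the resulting version of $G_l$. Since $\tilde M$ is nonincreasing, every $\Omega\subseteq U$ satisfies
\[
\tilde G(H;\Omega,p)=\max_{S\subseteq U,\ H\cup S\in\feas}\big\{p|S\cap\Omega|+\tilde M(H\cup S)\big\}.
\]
This is a maximum to which \eqref{eq:exponent} applies. The number of choices of a plan, a set $H$ and a size $k\le n$ is at most $e^{L^2+L\nu+L}\le e^{3L\nu}$. A union of negligible events over all these choices is still negligible.

\paragraph{Part (a).}
The sets $X_l$ and $Z_l$ have the same product law. So both sides are within $\delta$ of a common mean.

\paragraph{Part (b).}
Condition also on $D_l$. For each size $k$, let $P'$ maximize $\tilde M(H\cup P')$ over the subsets of $D_l$ of size $k$. This gives the first inequality. By \eqref{eq:match}, the sets $N_l$ and $Z_l\setminus D_l$ have the same conditional product law. Hence, except on a negligible event,
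\[
\tilde G(H;N_l\cup P',p)\le\tilde G(H;(Z_l\setminus D_l)\cup P',p)+2\delta\le\tilde G(H;Z_l,p)+2\delta.
\]

\paragraph{Part (c).}
For $i\in U$, the conditional probabilities satisfy
\[
\Pr[i\in Y_l]=\frac{\theta_{il}}4,\qquad
\frac14\ge\Pr[i\in Z_l]\ge\Pr[i\in N_l]=\frac{\mu_i(p)}{4KR_i(\tau)}\ge\frac{\theta_{il}}{4K}.
\]
Using extra coins, independently across agents, we can therefore construct a set $Y'\subseteq U$ with
\[
\Pr[i\in Y']=\frac{\theta_{il}}4,\qquad\Pr[i\in Y'\cap Z_l]=\Pr[i\in Y'\cap N_l]=\frac{\theta_{il}}{4K}.
\]
The remaining mass of the event $i\in Y'$ is placed on $i\notin Z_l\cup N_l$, which has probability at least $1/2$.

Condition on $Y'$, and apply \cref{lem:overfit} with $\mathcal G=\{S\subseteq U:H\cup S\in\feas\}$ and $u(S)=\tilde M(H\cup S)$. Taking $S=P\cup B$, where $B$ attains $\tilde G(H\cup P;Y',\tau)$, gives (c) with $Y'$ in place of $Y_l$.

It remains to replace $Y'$ by $Y_l$, which has the same product law. For a fixed feasible set $A$, the function $\tilde G(A;\cdot,\tau)$ is convex and $\sqrt{\tau W}$-Lipschitz. Its values at $Y'$ and at $Y_l$ therefore differ by more than $2\delta$ with probability at most
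\[
e^{-\Omega(\delta^2/(\tau W))}\le e^{-\Omega(L^2W/p)}.
\]
There are at most $e^{2LW/p}$ sets $A$ of size at most $2m_l$, and these include $H\cup P$ for every down option. A union bound over these sets and all plans proves (c).

Summing the failure probabilities over the $L$ rungs completes the proof. \qed

\end{document}
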